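\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,mathtools}
\usepackage[mathscr]{eucal}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\mat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

\begin{document}

\title[Optimal quantum modularity of partial theta series]{Optimal quantum modularity of partial theta series and a converse theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Goswami and Osburn proved that partial theta series with even or odd periodic coefficients of restricted support are quantum modular for a certain congruence subgroup, in weight $3/2$ on at most two of its orbits. For arbitrary support, we obtain quantum modularity on all of $\Q$, including the points where the radial limit is infinite, and we determine the largest possible group. We also prove a converse. Suppose that a partial theta series with arbitrary coefficients satisfies one non-affine functional equation on one interval, up to an error more regular than the series. Then the equation is modular and the coefficients are, to leading order, a power of $n$ times a periodic function.
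\end{abstract}

\maketitle

\section{Introduction}

Following Zagier \cite{z}, a function $g:\Q\to\C$ is called a quantum modular form of weight $k$ for a group $\Gamma$ and a multiplier $\chi$ if, for every $\gamma=\mat abcd\in\Gamma$, the difference
\[
g(\alpha)-\overline{\chi(\gamma)}\,(c\alpha+d)^{-k}g(\gamma\alpha)
\]
coincides outside a finite set $S_\gamma$ with a real-analytic function on $\R\setminus S_\gamma$. It is \emph{strong} if its values are the constant terms of formal power series which obey the same law. Two of the first examples, the quantum invariant of the Poincar\'e sphere \cite{LZ} and the Kontsevich--Zagier series \cite{z1}, come from radial limits of partial theta series.

Fix a positive integer $M$ and write $e(x)=e^{2\pi ix}$ and $q^x=e(xz)$ for $z\in\HH$. For a periodic function $f:\Z\to\C$ and $k\in\C$, put
\begin{equation}\label{theta}
\theta_{f,k}(z):=\sum_{n>0}n^{k-\frac12}f(n)\,q^{\frac{n^2}{2M}}.
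\end{equation}
Goswami and Osburn \cite[Theorem 1.1]{GO} assume that $f$ has period $M$, that $f(0)=0$, and that all $1\le n\le M/2$ with $f(n)\neq0$ have the same square modulo $2M$. Their group $\Gamma_M$ is $\Gamma_1(2M)$, with the extra condition $2\mid b$ when $M$ is odd. They show that $\theta_{f,1/2}$ is strongly quantum modular on $\Q$ if $f$ is odd. If $f$ is even, they show that $\theta_{f,3/2}$ is quantum modular on a set $A_M$, which consists of the $\Gamma_M$-orbit of $i\infty$ and, when $f$ has mean zero, that of $0$.

Han, Li, Sauzin and Sun \cite{HLSS} later treated arbitrary periodic $f$. They found the set $Q_f$ of rationals at which the radial limit is finite and derived transformation laws from resurgence. See \cite{BR,BN} for cusp forms and vector-valued versions, and \cite{AHLMSS,Mur} for higher depth and rank. As far as we know, three questions have remained open. Can one go beyond $Q_f$? What is the largest group? Is periodicity of the coefficients necessary? We answer all three.

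We need some notation. Extend $f$ by zero to $\R$ and write $\langle h\rangle:=\lim_{X\to\infty}X^{-1}\sum_{0<n\le X}h(n)$. For $f\ne0$, define
\begin{gather*}
\Omega_f(x,y):=\Bigl\langle f(n+x)\overline{f(n)}\,e\Bigl(-\frac{(2n+x)y}{2M}\Bigr)\Bigr\rangle,\\
G_f:=\{\gamma\in SL_2(\Q):\Omega_f(v\gamma)=\Omega_f(v)\text{ for all row vectors }v\in\Q^2\}.
\end{gather*}
Lemma \ref{weil} attaches to each $\gamma\in G_f$ a normalized Gauss sum $\chi_f(\gamma)$ of modulus one. It also shows that the support of $\Omega_f$ generates a lattice $\Lambda_f\subset\Q^2$. Let $(l_1,l_2)$, $(0,l_3)$ be its basis with $l_1>0$ and $0\le l_2<l_3$.

For $\alpha\in\Q$, let $f_\alpha(n):=f(n)e(n^2\alpha/2M)$, and let $L(s,f_\alpha)$ be the continuation of $\sum_{n>0}f_\alpha(n)n^{-s}$. Then $Q_f=\{\alpha\in\Q:\langle f_\alpha\rangle=0\}$. For a reduced fraction $p/m$ with $m>0$, set
\[
E(p/m):=m\bar p,\qquad\text{where } p\bar p\equiv1\ (\mathrm{mod}\ m),\quad|\bar p|\le m/2,
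\]
and $\bar p=\sgn p$ if $m=2$. Finally, put
\[
\Phi_f(\alpha):=\begin{cases}
L(0,f_\alpha)&\text{if $f$ is odd},\\[3pt]
L(-1,f_\alpha)+\dfrac{iM}{4\pi}\langle f_\alpha\rangle\,\dfrac{l_1}{l_3}\,E\Bigl(\dfrac{l_1\alpha+l_2}{l_3}\Bigr)&\text{if $f$ is even}.
\end{cases}
\]
On $Q_f$ this is the radial limit of $\theta_{f,1/2}$ or $\theta_{f,3/2}$, respectively.

Let $\mathcal G$ be the group of all $\gamma\in SL_2(\R)$ that are proportional to rational matrices. We use principal branches, and write $(F|_k\gamma)(z):=(cz+d)^{-k}F(\gamma z)$ and $\C_\gamma:=\{z\in\C:cz+d\notin(-\infty,0]\}$.

\begin{theorem}\label{main}
Let $f\neq0$ be any odd or even periodic function, and let $k=1/2$ or $3/2$ accordingly.
\begin{enumerate}
\item The function $\Phi_f$ is a quantum modular form of weight $k$ on $\Q$ with respect to $G_f$, and it is strong on $Q_f$. More precisely, for $\gamma\in G_f$ the function $R_\gamma:=\theta_{f,k}-\overline{\chi_f(\gamma)}\,\theta_{f,k}|_k\gamma$ continues holomorphically to $\C_\gamma$, and
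\begin{equation}\label{law}
\Phi_f(\alpha)-\overline{\chi_f(\gamma)}\,(c\alpha+d)^{-k}\Phi_f(\gamma\alpha)=R_\gamma(\alpha)
\end{equation}
for all $\alpha\in\Q$ with $c\alpha+d>0$, apart from finitely many points outside $Q_f$.
\item The group $G_f$ is the largest possible. Let $\gamma\in\mathcal G$, let $I$ be an open interval on which $cx+d>0$, and let $j:I\to\C$ be continuous. Let $\mathcal O\subset\mathbb P^1(\Q)$ be an orbit of a subgroup of finite index in $SL_2(\Z)$. If $\Phi_f(\alpha)-j(\alpha)\Phi_f(\gamma\alpha)$ is bounded on $\mathcal O\cap I$, then $\gamma\in G_f$ and $j(x)=\overline{\chi_f(\gamma)}(cx+d)^{-k}$.
\end{enumerate}
\end{theorem}

The points with $c\alpha+d<0$ are covered by $-\gamma$. Indeed, $-\gamma\in G_f$ and $\chi_f(-\gamma)=\pm i\chi_f(\gamma)$, so this only fixes the branch of $(c\alpha+d)^{-k}$.

For the converse, let $A:\mathbb N\to\C$ be any sequence such that
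\[
F_A(z):=\sum_{n\ge1}A(n)\,q^{\frac{n^2}{2M}}
\]
converges on $\HH$, and put $\sigma(A):=\sup\{\sigma\in\R:\sum|A(n)|^2n^{4\sigma}<\infty\}\in[-\infty,\infty]$. Let $r$ be holomorphic just above an open interval $I$. If $r(x+iy)$ is locally bounded by powers of $1/y$, let $\sigma_I(r)$ be the supremum of the $\sigma$ for which its boundary value lies in the Sobolev space $H^\sigma_{\mathrm{loc}}(I)$. Otherwise put $\sigma_I(r):=-\infty$. By Lemma \ref{wiener}, $\sigma_I(F_A)=\sigma(A)$ for every $I$.

\begin{theorem}\label{converse}
Let $\varphi:I\to\R$ and $j:I\to\C^\times$ be real-analytic, with $\varphi'$ positive and not constant. Put $r:=F_A-j\cdot(F_A\circ\varphi)$. Then $\sigma_I(r)>\sigma(A)$ if and only if, after a real translation of the variable $z$, there are $k\in\C$, a periodic function $f\ne0$ and $\gamma\in G_f$ with $cx+d>0$ on $I$ such that
\begin{gather*}
\varphi(x)=\gamma x,\qquad j(x)=\overline{\chi_f(\gamma)}\,(cx+d)^{-k},\\
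A(n)=n^{k-\frac12}f(n)+B(n),\qquad\sigma(B)>-\tfrac12\Re k.
\end{gather*}
No translation is needed if $\varphi(I\cap\Q)\subset\Q$. When these conditions hold, $\sigma(A)=-\frac12\Re k$ and
\begin{equation}\label{exact}
\sigma_I(r)=\begin{cases}
\sigma(B)&\text{if }k\in\{\frac12,\frac32\},\\
\min\{\sigma(B),\,1-\frac12\Re k\}&\text{otherwise}.
\end{cases}
\end{equation}
\end{theorem}

\begin{corollary}\label{cor}
Suppose that $F_A$ does not continue holomorphically to a neighbourhood of $\R$. Let $\gamma\in\mathcal G$ with $c\ne0$, $k\in\C$ and $\lambda\in\C^\times$. Then $F_A-\lambda F_A|_k\gamma$ continues holomorphically across some interval on which $cx+d>0$ if and only if $k\in\{\frac12,\frac32\}$ and
\[
A(n)=n^{k-\frac12}f(n)+O(e^{-\varepsilon n^2})
\]
for some $\varepsilon>0$ and some periodic $f\ne0$ with $\gamma\in G_f$ and $\lambda=\overline{\chi_f(\gamma)}$. If this happens for both $\gamma$ and $-\gamma$, each with its own $\lambda$, then $f$ is even or odd.
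\end{corollary}

\begin{remark}\label{rem}
(i) Under the hypotheses of \cite{GO} one has $\Gamma_M\subseteq G_f$ and $A_M\subseteq Q_f$; see Lemma \ref{weil}. The transformation law on $Q_f$ for congruence subgroups is in substance known from the papers cited above. What is new in Theorem \ref{main} is the extension to $\Q$ and the exact group.

(ii) The exceptional points in (\ref{law}) cannot be avoided. For each $\alpha\notin Q_f$ there is a $\gamma\in G_f$ for which (\ref{law}) fails at $\alpha$, whatever value is assigned to $\Phi_f(\alpha)$. We show this in Section 3.

(iii) Affine maps must be excluded from Theorem \ref{converse}, as $\sum_mq^{4^m}$ and $\varphi(x)=4x$ show.

(iv) The closest results to Theorem \ref{converse} that we know assume exact, global functional equations. They are Hamburger's theorem \cite{Ham}, the classification of $L$-functions of degree one \cite{KP}, and Vign\'eras' characterization of theta series among modular forms \cite{Vig}.

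(v) Lemma \ref{weil} is the Weil representation \cite{Weil} in a convenient model, and $\Omega_f$ is the ambiguity function of time-frequency analysis. Lemma \ref{RS} uses Mordell's contour method \cite{Mor}. Rivoal and Seuret \cite{RivS} applied that method to $\sum n^{-s}e(n^2x/2+nt)$ with $s\ge0$ and the map $x\mapsto-1/x$. Lemma \ref{wiener} is a case of Wiener's gap theorem \cite{Wie}.
\end{remark}

Section 2 contains the transformation formulas and the estimates needed for the converse. The results above are proved in Section 3. In Section 4 we compute $G_f$ for examples from each of the four families in \cite{GO}.

\section{Preliminaries}

A \emph{comb} is a periodic function $h:\R\to\C$ supported on $\eta\Z$ for some $\eta>0$ with $\eta^2\in\Q$. Let $\mathcal S$ be the span of the combs. The definitions of $\langle h\rangle$, $h_\alpha$, $L(s,h)$, $\Omega_h$ and $\theta_{h,k}$ extend to $\mathcal S$, with $n$ running over the support. For $\gamma\in\mathcal G$ and $m\in\R$, put
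\begin{equation}\label{action}
(h|\gamma)(m):=\begin{cases}
(Mc/i)^{\frac12}\Bigl\langle h(n)\,e\Bigl(\dfrac{an^2-2nm+dm^2}{2Mc}\Bigr)\Bigr\rangle&\text{if }c\ne0,\\[6pt]
d^{-\frac12}\,h(dm)\,e(bdm^2/2M)&\text{if }c=0.
\end{cases}
\end{equation}
This operation preserves parity. Let $\vartheta_h(z,u):=\sum_{n\in\R}h(n)e((n^2z+2nu)/2M)$. Let $\delta_f\in\mathcal G$ be the positive multiple of $\mat{l_1}{l_2}0{l_3}$ of determinant one.

\begin{lemma}\label{weil}
For $h\in\mathcal S$ and $\gamma\in\mathcal G$, we have $h|\gamma\in\mathcal S$, and $(h|\gamma)|\gamma^{-1}=h$ if $c\neq0$. Let $f\ne0$ be a periodic function on $\Z$. Then $f|\gamma$ is a multiple $\chi_f(\gamma)f$ of $f$ if and only if $\gamma\in G_f$, and in that case $|\chi_f(\gamma)|=1$. The group $G_f$ contains a principal congruence subgroup, and $\delta_fG_f\delta_f^{-1}\subseteq SL_2(\Z)$. Under the hypotheses of \cite{GO}, $\Gamma_M\subseteq G_f$ and $A_M\subseteq Q_f$.
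\end{lemma}

\begin{proof}
Let $h$ be a comb and $c\ne0$. Put $L=Mc$, and let $P>0$ be a period of $h_0(n):=h(n)e(an^2/2L)$. Then $g:=h|\gamma$ is supported on $(L/P)\Z$, where
\begin{equation}\label{dft}
g_0(m):=g(m)e(-dm^2/2L)=\frac{(L/i)^{\frac12}}{P}\sum_{0<n\le P}h_0(n)e(-nm/L).
\end{equation}
Thus $g$ is a comb, and Parseval's identity gives $\langle|g|^2\rangle=\langle|h|^2\rangle$. Both facts are clear for $c=0$. With $w=cz+d$, Poisson summation gives
\[
w^{-\frac12}e\Bigl(-\frac{cu^2}{2Mw}\Bigr)\vartheta_h\Bigl(\gamma z,\frac uw\Bigr)
=w^{-\frac12}\sum_nh_0(n)\,e\Bigl(-\frac{(n-cu)^2}{2Lw}\Bigr)=\vartheta_g(z,u).
\]
The left side is the usual action on Jacobi forms, so $g|\gamma^{-1}=h$.

Next let $\gamma\in SL_2(\Q)$. By the above, it acts unitarily on the space of combs supported in $\Q$. For $v=(x,y)\in\Q^2$, put $(\pi_vh)(n):=h(n+x)e(-(2n+x)y/2M)$. Substitution in (\ref{action}), with $n\mapsto n-x$ if $c\ne0$, shows that $(\pi_vh)|\gamma=\pi_{v\gamma}(h|\gamma)$. Since $\Omega_f(v)=\langle\bar f\,\pi_vf\rangle$, we get
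\[
\Omega_{f|\gamma}(v\gamma)=\Omega_f(v).
\]
By Fourier inversion in $y$, $\Omega_h$ determines all products $h(n+x)\overline{h(n)}$, and hence determines $h$ up to a constant of modulus one. This proves the criterion for $\gamma\in SL_2(\Q)$. If $\gamma\in\mathcal G$ and $f|\gamma\in\C f$, then comparing supports shows that $c\in\Q^\times$, or that $c=0$ and $d\in\Q^\times$. In either case $\gamma\in SL_2(\Q)$.

If $f$ has period $N$, then $\Omega_f$ is supported on $\Z\times(M/N)\Z$, is periodic under $2N\Z\times2M\Z$, and is non-zero at the origin. Hence $\Lambda_f$ is a lattice and $\Gamma(2MN^2)\subseteq G_f$. As $G_f$ preserves $\Lambda_f$, it is conjugated into $SL_2(\Z)$ by $\delta_f$.

For $N=M$ the same argument gives $\Gamma(2M)\subseteq G_f$. The group $\Gamma_M$ is generated by $\Gamma(2M)$ and a translation, and the support condition of \cite{GO} makes $f$ an eigenvector of that translation. Finally, let $\gamma\in G_f$. If $f(0)=0$ and $c\ne0$, then (\ref{action}) at $m=0$ gives $\langle f_{a/c}\rangle=0$. Likewise, let $S=\mat0{-1}10$. The function $f|(\gamma S)$ is proportional to $f|S$, which vanishes at $0$ if $\langle f\rangle=0$. So in that case $\langle f_{b/d}\rangle=0$ whenever $d\neq0$. Thus $A_M\subseteq Q_f$.
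\end{proof}

Put $R_{h,\gamma}:=\theta_{h|\gamma,k}-\theta_{h,k}|_k\gamma$, which vanishes if $c=0$ and $d>0$. From now on $\kappa:=\Re k$.

\begin{lemma}\label{RS}
Let $h\in\mathcal S$ and $\gamma\in\mathcal G$ with $c\ne0$. If $k\in\{\frac12,\frac32\}$, then $R_{h,\gamma}$ continues holomorphically to $\C_\gamma$. For every $k\in\C$ and every $I$ on which $cx+d>0$, we have $\sigma_I(R_{h,\gamma})\ge1-\frac\kappa2$ and
\begin{equation}\label{second}
\sigma_I\Bigl(R_{h,\gamma}-\frac{iMc\,(k-\frac12)(k-\frac32)}{4\pi(cz+d)}\,\theta_{h|\gamma,k-2}\Bigr)\ge\frac74-\frac\kappa2.
\end{equation}
\end{lemma}

\begin{proof}
The reflection $F(z)\mapsto\overline{F(-\bar z)}$ replaces $(h,k,\gamma)$ by $(\bar h,\bar k,\mat a{-b}{-c}d)$. So we may assume that $c>0$, and also that $h$ is a comb. Keep the notation of (\ref{dft}), put $s=k-\frac12$, and let $0<\arg w<\pi/2$. The function
\[
K(t):=(iL)^{-\frac12}\,\frac{\sum_{0<n\le P}h_0(n)e(-nt/L)}{1-e(-Pt/L)}
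\]
has residue $g_0(m)/2\pi i$ at $m\in(L/P)\Z$. It is uniformly bounded on the upward lines $\mathcal L_l:=(l+\frac12)L/P+e^{\pi i/4}\R$. For $N\in\mathbb N$,
\[
K(t)=(iL)^{-\frac12}\sum_{0<n\le NP}h_0(n)e(-nt/L)+e(-NPt/L)K(t).
\]
Multiply by $t^se(wt^2/2L)$ and integrate over $\mathcal L_0$. In the last term, move the path to a line $\mathcal L_l$ within bounded distance of the saddle point $NP/w$. Then $l\to\infty$ with $N$. The residues contribute minus a partial sum of $\theta_{g,k}(z)$. The integral over $\mathcal L_l$ is at most $N^{O(1)}|e(-N^2P^2/2Lw)|$, which tends to $0$.

In the term with index $n$, move the path to the line $t=n/w+(iL/w)^{1/2}v$, $v\in\R$. This does not cross the cut of $t^s$. As $\gamma z/M=(a-1/w)/L$, we obtain
\begin{equation}\label{mordell}
\begin{split}
\theta_{g,k}(z)={}&w^{-k}\sum_{n>0}n^sh(n)\,J_s\Bigl(\frac{(iLw)^{1/2}}n\Bigr)e\Bigl(\frac{n^2\gamma z}{2M}\Bigr)\\
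&-\int_{\mathcal L_0}t^se\Bigl(\frac{wt^2}{2L}\Bigr)K(t)\,dt,
\end{split}
\end{equation}
where $J_s(\zeta):=\int_\R(1+\zeta v)^se^{-\pi v^2}dv$. If $\mathcal L_0$ is rotated about its real point to the direction $\phi\in(0,\pi/2]$, the last integral converges for $-2\phi<\arg w<\pi-2\phi$. It therefore continues to $\C_\gamma$. Since $J_0=J_1=1$, the first assertion follows.

In general, Taylor's formula gives
\[
J_s\Bigl(\frac{(iLw)^{1/2}}n\Bigr)=1+\frac{s(s-1)\,iLw}{4\pi n^2}+\frac{J_n^*(w)}{n^4},
\]
where the $J_n^*$ are holomorphic and locally uniformly bounded in $\Re w>0$. After a smooth cutoff in $I$, the contribution of $J_n^*$ to (\ref{mordell}) has $H^\sigma$-norm $O(n^{\kappa-9/2+2\sigma})$. This is summable for $\sigma<\frac74-\frac\kappa2$. Hence (\ref{second}) holds with $\theta_{h,k-2}|_{k-2}\gamma$ in place of $\theta_{g,k-2}$. Since $\sigma_I(\theta_{h,k-2}|_{k-2}\gamma)\ge1-\frac\kappa2$, we get $\sigma_I(R_{h,\gamma})\ge1-\frac\kappa2$. Applying this bound in weight $k-2$ gives (\ref{second}).
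\end{proof}

Let $\mathcal S_{1/2}$ and $\mathcal S_{3/2}$ be the spaces of odd and even elements of $\mathcal S$. Let $h\in\mathcal S_k$ and $\alpha\in\Q$. By \cite[Theorem 2 and Remark 3.2]{HLSS} and rescaling, $\theta_{h,k}(z)$ has the asymptotic expansion
\begin{equation}\label{asym}
\tilde\theta_{h,\alpha}(z):=\frac{\rho_h(\alpha)}{z-\alpha}+\sum_{l\ge0}\frac{L(\frac12-k-2l,h_\alpha)}{l!}\Bigl(\frac{\pi i(z-\alpha)}M\Bigr)^l
\end{equation}
as $z\to\alpha$ non-tangentially, where $\rho_h(\alpha):=\frac{iM}{2\pi}\langle h_\alpha\rangle$. Note that $\rho_h=0$ when $k=\frac12$.

\begin{lemma}\label{formal}
Let $h\in\mathcal S_k$. If $\tilde\theta_{h,\alpha}=0$ for some $\alpha\in\Q$, then $h=0$. If $\gamma\in\mathcal G$ and $c>0$, then $R_{h,\gamma}(x)\sim\tilde\theta_{h|\gamma,-d/c}(x)$ as $x\to-d/c$ from the right along $\R$.
\end{lemma}

\begin{proof}
The function $H(t):=\sum_{n>0}h_\alpha(n)e^{-nt}$ continues meromorphically to $\C$. Its expansion at $0$ is $\langle h_\alpha\rangle/t+\sum_lL(-l,h_\alpha)(-t)^l/l!$. Summing geometric series shows that $H$ is even if $h$ is odd, and that $H+\frac12h(0)$ is odd if $h$ is even. So $\tilde\theta_{h,\alpha}=0$ forces $H$ to be constant, and hence $h$ vanishes on $(0,\infty)$. Write $h$ as a sum of combs with pairwise incommensurable supports. Each of them vanishes on $(0,\infty)$, and so is zero.

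By (\ref{mordell}), $R_{h,\gamma}=-\int_{\mathcal L_0}t^se(wt^2/2L)K(t)\,dt$. At the lower and upper ends of $\mathcal L_0$, the function $K$ tends exponentially fast to $0$ and to $-(iL)^{-1/2}h(0)$. The latter constant vanishes if $s=0$. If $s=1$, its contribution over the upper half of $\mathcal L_0$ is $1/w$ times an entire function of $w$. In what remains we may expand $e(wt^2/2L)$ under the integral. Thus $R_{h,\gamma}$ has one asymptotic expansion in integral powers of $w$, valid throughout $0\le\arg w\le\pi/4$. On the ray $\arg w=\pi/4$ the function $\theta_{h,k}|_k\gamma$ is exponentially small, so (\ref{asym}) identifies this expansion.
\end{proof}

The formula
\[
(E*\gamma)(\alpha):=(c\alpha+d)^{-2}E(\gamma\alpha)+\frac c{c\alpha+d}
\]
defines a right action of $\mathcal G$ on functions defined on cofinite subsets of $\Q$.

\begin{lemma}\label{E}
For each $\gamma\in SL_2(\Z)$, we have $E*\gamma=E$ outside a finite set.
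\end{lemma}

\begin{proof}
It suffices to treat the two standard generators. Clearly $E$ is odd, and $E(\alpha+1)=E(\alpha)$ unless $\alpha=-\frac12$. Let $\alpha=p/m>0$ with $\alpha\ne1$, and write $E(m/p)=p\bar m$. Then
\[
E(\alpha)-\alpha^{-2}E(-1/\alpha)=\alpha^{-1}(p\bar p+m\bar m).
\]
Now $p\bar p+m\bar m\equiv1\pmod{pm}$. Since $\bar p\ge-\frac{m-1}2$ and $\bar m\ge-\frac{p-1}2$, we also have $1-pm<p\bar p+m\bar m\le pm$. Hence $p\bar p+m\bar m=1$, as required. Negative $\alpha$ follow by oddness.
\end{proof}

The remaining lemmas concern arbitrary coefficients.

\begin{lemma}\label{wiener}
For every interval $J$ there are $n_0$ and $C$ such that
\begin{equation}\label{gap}
\sum_{n\ge n_0}|c_n|^2\le C\int_J\Bigl|\sum_{n\ge n_0}c_ne(n^2x/2M)\Bigr|^2dx
\end{equation}
whenever $\sum|c_n|<\infty$. Moreover, $\sigma_I(F_A)=\sigma(A)$ for every $I$. Both statements hold for every real $M>0$.
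\end{lemma}

\begin{proof}
Insert a smooth weight supported in $J$ and expand the square. The off-diagonal matrix entries are $O((m+n)^{-2}(m-n)^{-2})$, so the diagonal dominates when $n_0$ is large. This gives (\ref{gap}). It follows that $\sigma_I(F_A)>-\infty$ only if $A$ has polynomial growth.

For such $A$, the inequality $\sigma_I(F_A)\ge\sigma(A)$ is clear. Suppose that $F_A\in H^\sigma_{\mathrm{loc}}(I)$. By pseudolocality, $(1-d^2/dx^2)^{\sigma/2}F_A\in L^2_{\mathrm{loc}}(I)$. Applying (\ref{gap}) to mollifications of this distribution gives $\sum|A(n)|^2n^{4\sigma}<\infty$.
\end{proof}

We say that $(A,\varphi,j,I)$ satisfies (H) if these data are as in Theorem \ref{converse} and $\sigma_I(r)>\sigma(A)$. This condition is preserved by the reflection $F(z)\mapsto\overline{F(-\bar z)}$. It is also preserved by \emph{inversion}, which replaces $(\varphi,j,I)$ by $(\varphi^{-1},1/(j\circ\varphi^{-1}),\varphi(I))$.

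\begin{lemma}\label{growth}
If \textup{(H)} holds, then $\sigma(A)$ is finite.
\end{lemma}

\begin{proof}
We must show that $A$ has polynomial growth. After an inversion if necessary, there are a compact interval $J\subset I$ and $\tau>1$ such that $\Im\varphi(x+iy)\ge\tau^2y$ for $x\in J$ and small $y>0$. Discard the terms with $n<n_0$, and let $N(y):=\sum|A(n)|^2e^{-2\pi n^2y/M}$. Integrate $|F_A|^2\ll|F_A\circ\varphi|^2+y^{-C}$ over $J\times[y,\tau y]$. Using (\ref{gap}) on the left and a change of variables on the right, we get
\[
yN(\tau y)\ll yN(\tau^2y)+y^{1-C}.
\]
By iteration, $N(y)$ is bounded by a power of $1/y$. Now take $y=n^{-2}$.
\end{proof}

\begin{lemma}\label{mobius}
If \textup{(H)} holds, then $\varphi(x)=\gamma x$ for some $\gamma\in SL_2(\R)$ with $cx+d>0$ on $I$ and $Mc\in\Z\setminus\{0\}$.
\end{lemma}

\begin{proof}
Put $\omega:=(\varphi')^{-1/2}$. It is enough to show that $M\omega'$ takes integer values. Indeed, then $\omega=cx+d$ with $Mc\in\Z$, and $c\neq0$ because $\varphi'$ is not constant. This claim is local. So we may shrink $I$ and extend $\varphi$ to a smooth diffeomorphism of the circle $\R/2M\Z$.

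We use the standard calculus of pseudodifferential operators \cite[Section 18.1]{Hor}. An operator of order $m$ maps $H^\sigma$ to $H^{\sigma-m}$, and principal symbols are invariant under diffeomorphisms. If $X$ and $Y$ have orders $m$ and $m'$, then $[iX,Y]$ has order $m+m'-1$, and its principal symbol is the Poisson bracket. Call an operator \emph{negligible} if it maps $H^\sigma$ boundedly to $H^{\sigma+1/2}$ for every $\sigma$.

Let $X$ and $Y_0$ multiply $e^{i\xi x}$ by $2\sqrt{\pi M}\sgn(\xi)|\xi|^{1/2}$ and $2\sqrt{\pi M}|\xi|^{1/2}$, respectively. Both multiply $e(n^2x/2M)$ by $2\pi n$, so
\begin{equation}\label{fixed}
e^{iX}F_A=e^{iY_0}F_A=F_A.
\end{equation}
For smooth $\psi$, the commutator $[e^{iX},\psi]=\int_0^1e^{itX}[iX,\psi]e^{i(1-t)X}dt$ is negligible. The same holds for $Y_0$.

Let $\Psi h:=h\circ\varphi$ and $Y:=\Psi Y_0\Psi^{-1}$. The operators $e^{itX}$ and $e^{itY}=\Psi e^{itY_0}\Psi^{-1}$ are uniformly bounded on each $H^\sigma$. The principal symbol of $Y$ is $2\sqrt{\pi M}\,\omega(x)|\xi|^{1/2}$. Hence that of $[iX,Y]$ is $\mu(x):=2\pi M\omega'(x)$. By Taylor's formula,
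\begin{align*}
e^{iX}Ye^{-iX}&=Y+[iX,Y]+\int_0^1(1-t)e^{itX}[iX,[iX,Y]]e^{-itX}dt\\
&=Y+\mu+Z,
\end{align*}
with $Z$ negligible. For $S(t):=e^{iX}e^{itY}e^{-iX}$ it follows that
\[
\frac d{dt}\bigl(e^{-itY}e^{-it\mu}S(t)\bigr)=ie^{-itY}\bigl([e^{-it\mu},Y]+e^{-it\mu}Z\bigr)S(t).
\]
The right side is negligible, uniformly for $0\le t\le1$. Therefore
\begin{equation}\label{comm}
e^{iX}e^{iY}-e^{i\mu}e^{iY}e^{iX}\quad\text{is negligible.}
\end{equation}

Write $h\equiv h'$ if $h-h'\in H^\sigma$ for some $\sigma>\sigma(A)$. Let $\psi\in C_c^\infty(I)$, $\psi_1:=(\psi j)\circ\varphi^{-1}$ and $h:=\psi F_A$. By (H), $h\equiv\Psi(\psi_1F_A)$. Since $F_A\in H^{\sigma(A)-1/4}$, (\ref{fixed}) gives $e^{iX}h\equiv h$ and $e^{iY}h\equiv h$. Now (\ref{comm}) yields $(e^{i\mu}-1)\psi F_A\equiv0$. By Lemma \ref{wiener}, $e^{i\mu}=1$ on $I$.
\end{proof}

To recover the coefficients, we examine the Fourier transform on short windows. Fix $L\in\mathbb N$, and let $T\to\infty$ through $\frac12+\Z$. For a compactly supported distribution $h$ with Fourier transform $\hat h(\xi)=\int h(x)e(-x\xi)\,dx$, put
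\[
W_Th(m):=\frac TL\int_T^{T+L}\hat h(t^2/2L)\,e(mt/L)\,dt\qquad(m\in\Z).
\]
By Parseval's identity,
\begin{equation}\label{parseval}
\|W_Th\|_{\ell^2}^2=\frac{T^2}L\int_T^{T+L}|\hat h(t^2/2L)|^2dt.
\end{equation}

\begin{lemma}\label{window}
Let $U$ and $V$ be sequences, and let $\sigma_1<\min\{\sigma(U),\sigma(V)\}+\frac14$ be real. Put $u(x):=\sum_{n\ge1}U(n)e(n^2x/2L)$ and $v(x):=\sum_{n\ge1}V(n)e(-n^2/2Lx)$, and let $\psi\in C_c^\infty(0,\infty)$. Up to errors of $\ell^2$-norm $O(T^{-2\sigma_1})$,
\begin{align}
W_T(\psi u)(m)&=\psi(m/T)P_T(m),\qquad P_T(m):=\sum_{T<n<T+L}U(n)e(mn/L),\label{Wu}\\
W_T(\psi v)(m)&=(L/i)^{\frac12}(m/T)^{\frac12}\psi(m/T)V(m).\label{Wv}
\end{align}
If $h\in H^\sigma$ has compact support and $\sigma>\sigma_1$, then $\|W_Th\|_{\ell^2}\le T^{-2\sigma_1}$ for all $T$ outside a set of density zero.
\end{lemma}

\begin{proof}
The $\ell^2$-norms of $U$ and $V$ over $n\asymp T$ are $O(T^{1/2-2\sigma_1})$. Let $T\le t\le T+L$. In
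\[
\widehat{\psi u}(t^2/2L)=\sum_nU(n)\,\hat\psi\bigl((t^2-n^2)/2L\bigr),
\]
the terms with $n\notin(T,T+L)$ have $|t-n|\ge\frac12$. Their sum is smaller than any power of $1/T$. For the other terms, write $t=n+y$. The mean value theorem gives
\[
\hat\psi\bigl((t^2-n^2)/2L\bigr)=\hat\psi(Ty/L)+O\bigl(|y|(1+T|y|)^{-2}\bigr).
\]
The error has $L^2$-norm $O(T^{-3/2})$, which is acceptable by (\ref{parseval}). At a smaller cost we may replace $\hat\psi(Ty/L)$ by its $L$-periodization. Then (\ref{Wu}) follows from $\frac TL\int_\R\hat\psi(Ty/L)e(my/L)\,dy=\psi(m/T)$.

Next,
\[
\widehat{\psi v}(t^2/2L)=\sum_nV(n)\,e(-nt/L)\int\psi(x)\,e\Bigl(-\frac{t^2(x-n/t)^2}{2Lx}\Bigr)dx.
\]
Fix a compact neighbourhood of the support of $\psi$ in $(0,\infty)$. If $n/t$ lies outside it, integration by parts shows that the integral is smaller than any power of $1/(n+t)$. Otherwise substitute $y=(x-n/t)/\sqrt x$. By stationary phase, the integral is, uniformly in $n$,
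\[
\frac{(L/i)^{\frac12}}{t}\Bigl(\frac nt\Bigr)^{\frac12}\psi\Bigl(\frac nt\Bigr)+O(t^{-3})
=\frac{(L/i)^{\frac12}}{T}\Bigl(\frac nT\Bigr)^{\frac12}\psi\Bigl(\frac nT\Bigr)+O(T^{-2}).
\]
As $\sum_{n\asymp T}|V(n)|\ll T^{1-2\sigma_1}$, we obtain (\ref{Wv}) from (\ref{parseval}).

Finally, (\ref{parseval}) gives $\sum_{X\le T\le2X}\|W_Th\|_{\ell^2}^2\ll X^{1-4\sigma}$. So there are $O(X^{1-4(\sigma-\sigma_1)})$ exceptions in $[X,2X]$.
\end{proof}

\begin{lemma}\label{periodic}
Assume \textup{(H)}, and let $\gamma$ be as in Lemma \ref{mobius}. Then $j(x)=\lambda(cx+d)^{-k}$ for some $\lambda\in\C^\times$ and $k\in\C$, and $\sigma(A)=-\kappa/2$. Moreover, there is a function $g\ne0$ on $\Z$ of period $|Mc|$ such that
\[
A(n)=n^{k-\frac12}g(n)\,e(-an^2/2Mc)+B(n),\qquad\sigma(B)>\sigma(A).
\]
\end{lemma}

\begin{proof}
By reflection we may assume that $L:=Mc>0$. Take $cx+d$ as the new variable, and again call it $x$. Then $r=u-jv$, where $u$ and $v$ are formed from
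\[
U(n)=A(n)e(-dn^2/2L),\qquad V(n)=A(n)e(an^2/2L).
\]
Fix $\sigma_1$ with $\sigma(A)<\sigma_1<\min\{\sigma_I(r),\sigma(A)+\frac14\}$. Fix $J=[x_1,x_2]\subset I$ and $\psi\in C_c^\infty(I)$ equal to $1$ on $J$. Call $T$ \emph{good} if $\|W_T(\psi r)\|_{\ell^2}\le T^{-2\sigma_1}$. By Lemma \ref{window}, there are good $T\sim X$ as $X\to\infty$. With $j_1(x):=(Lx/i)^{1/2}j(x)$, the same lemma gives
\begin{equation}\label{key}
\sum_{m\in TJ}\Bigl|V(m)-\frac{P_T(m)}{j_1(m/T)}\Bigr|^2\ll T^{-4\sigma_1}\qquad(T\text{ good}).
\end{equation}
Note that $P_T$ has period $L$. Choose $1<\tau_0<x_2/x_1$ and good numbers $T_l\sim\tau_0^l$. The intervals $T_lJ$ cover a half-line, and consecutive ones overlap in length $\gg T_l$.

We first determine $j$. If $\max_m|P_{T_l}(m)|\ll T_l^{-1/2-2\sigma_1}$, then (\ref{key}) gives $\sigma(V)\ge\sigma_1$, which is false. So there are $m_0$ and a sequence of good $T$ along which $T^{1/2+2\sigma_1}|P_T(m_0)|\to\infty$. Let $1<\tau<x_2/x_1$, and choose good $T'\sim\tau T$. Comparing (\ref{key}) for $T$ and $T'$ gives
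\[
\frac1T\sum_{\substack{m\in TJ\cap T'J\\m\equiv m_0\ (\mathrm{mod}\ L)}}\Bigl|\frac1{j_1(m/T)}-\frac{P_{T'}(m_0)}{P_T(m_0)}\,\frac1{j_1(m/T')}\Bigr|^2\longrightarrow0.
\]
Thus the ratios $P_{T'}(m_0)/P_T(m_0)$ are bounded. If $C_\tau$ is a limit point, then $j_1(x/\tau)=C_\tau j_1(x)$ on $[\tau x_1,x_2]$. Hence $xj_1'/j_1$ takes the same value at $x_1$ and $\tau x_1$. As $\tau$ is arbitrary, it is constant on $J$. So $j(x)=\lambda x^{-k}$ on $J$, and by analyticity on $I$.

Decreasing $\sigma_1$ slightly, we may assume that $\Delta:=\kappa+2\sigma_1\ne0$. With $g_T:=\lambda^{-1}(L/i)^{-1/2}T^{1/2-k}P_T$, the estimate (\ref{key}) becomes
\[
\sum_{m\in TJ}|m^{\frac12-k}V(m)-g_T(m)|^2\ll T^{1-2\Delta}.
\]
On the overlaps, periodicity gives $\max|g_{T_{l+1}}-g_{T_l}|\ll T_l^{-\Delta}$. Put $g:=\lim g_{T_l}$ if $\Delta>0$, and $g:=0$ if $\Delta<0$. In both cases $\max|g_{T_l}-g|\ll T_l^{-\Delta}$, and so
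\[
\sum_{m\in T_lJ}|V(m)-m^{k-\frac12}g(m)|^2\ll T_l^{-4\sigma_1}.
\]
Therefore $\sigma(B)\ge\sigma_1>\sigma(A)$. This forces $g\ne0$ and $\sigma(A)=-\kappa/2$.
\end{proof}

\section{Proofs of Theorems \ref{main} and \ref{converse}}

\begin{proof}[Proof of Theorem \ref{main}]
For $h\in\mathcal S_k$ and $\delta\in\mathcal G$, let $\ell_h(\alpha)$ be the constant term of (\ref{asym}), and put
\[
\Phi_{h,\delta}:=\ell_h+\tfrac12\,\rho_h\cdot(E*\delta).
\]
Thus $\Phi_f=\Phi_{f,\delta_f}$. Let $\gamma\in\mathcal G$ and $w:=c\alpha+d>0$. By Lemma \ref{RS}, $R_{h,\gamma}$ is holomorphic at $\alpha$, and its Taylor series there is
\begin{equation}\label{strong}
\tilde\theta_{h|\gamma,\alpha}(z)-(cz+d)^{-k}\,\tilde\theta_{h,\gamma\alpha}(\gamma z).
\end{equation}
Use $\gamma z-\gamma\alpha=(z-\alpha)/(w(cz+d))$, and recall that $\rho_h=0$ unless $k=\frac32$. The polar and constant terms of (\ref{strong}) give
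\begin{gather}
\rho_{h|\gamma}(\alpha)=w^{\frac12}\rho_h(\gamma\alpha),\label{polar}\\
\ell_{h|\gamma}(\alpha)-w^{-k}\ell_h(\gamma\alpha)+\frac c{2w}\rho_{h|\gamma}(\alpha)=R_{h,\gamma}(\alpha).\label{constant}
\end{gather}
Since $(E*\delta\gamma)(\alpha)=w^{-2}(E*\delta)(\gamma\alpha)+c/w$, these combine to
\begin{equation}\label{master}
\Phi_{h|\gamma,\delta\gamma}(\alpha)-w^{-k}\Phi_{h,\delta}(\gamma\alpha)=R_{h,\gamma}(\alpha)\qquad(\delta\gamma\alpha\ne\infty).
\end{equation}

(1) Let $\gamma\in G_f$. By Lemmas \ref{weil} and \ref{E}, $\Phi_{f,\delta_f\gamma}=\Phi_f$ outside a finite set. The two functions also agree at every point of $Q_f$ with $w>0$, because $\rho_f$ vanishes there. As $f|\gamma=\chi_f(\gamma)f$, (\ref{master}) gives (\ref{law}). The strong form on $Q_f$ is (\ref{strong}).

To justify Remark \ref{rem}(ii), let $\alpha\notin Q_f$. Choose a parabolic $\gamma\in G_f$ of trace $2$ fixing $\alpha$, so that $w=1$ and $c\ne0$. Then (\ref{polar}) gives $\chi_f(\gamma)=1$, and (\ref{constant}) gives $R_\gamma(\alpha)=\frac c2\rho_f(\alpha)\ne0$. But the left side of (\ref{law}) is zero.

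(2) Let $\beta\in\Q$, and choose $\gamma_0=\mat{a_0}{b_0}{c_0}{d_0}\in SL_2(\Z)$ with $c_0>0$ and $\gamma_0\beta=\infty$. For a sufficiently negative $\xi\in\Q$ and $N\in\mathbb N$, put
\[
\alpha_n:=\gamma_0^{-1}(\xi-nN),\qquad w_n:=c_0\alpha_n+d_0=\frac1{a_0-c_0(\xi-nN)}.
\]
Then $\alpha_n\to\beta$ from the right. If $N$ is sufficiently divisible and $\xi\in\gamma_0\mathcal O$, then $\alpha_n\in\mathcal O$. By Lemma \ref{E}, any given $\Phi_{h,\delta}$ has period $N$ outside a finite set, again for sufficiently divisible $N$. So for given $h$ and $\delta$, such $N$, and all sufficiently negative $\xi$, (\ref{master}) yields
\begin{equation}\label{along}
\Phi_{h,\delta}(\alpha_n)=w_n^{-k}\,\Phi_{h|\gamma_0^{-1},\,\delta\gamma_0^{-1}}(\xi)+R_{h|\gamma_0^{-1},\gamma_0}(\alpha_n).
\end{equation}
By Lemma \ref{formal}, the last term has the expansion $\tilde\theta_{h,\beta}(\alpha_n)$ in integral powers of $w_n$. In particular it is $o(w_n^{-k})$.

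Now let $\beta\in I\cap\Q$, $g:=f|\gamma$ and $\mu(x):=j(x)(cx+d)^k$. By hypothesis and (\ref{master}), $\Phi_{f,\delta_f}-\mu\,\Phi_{g,\delta_f\gamma}$ is bounded on $\mathcal O$ near $\beta$. Evaluate it at $\alpha_n$, multiply by $w_n^k$, and let $n\to\infty$. By (\ref{along}),
\[
\Phi_{h_1,\delta_1}(\xi)+\Phi_{h_2,\delta_2}(\xi)=0\qquad\text{for all sufficiently negative }\xi\in\gamma_0\mathcal O.
\]
Here $h_1=f|\gamma_0^{-1}$, $h_2=-\mu(\beta)\,g|\gamma_0^{-1}$, $\delta_1=\delta_f\gamma_0^{-1}$ and $\delta_2=\delta_f\gamma\gamma_0^{-1}$.

Apply (\ref{along}) once more, to these two functions, the orbit $\gamma_0\mathcal O$ and a sufficiently negative rational $\beta'$. We find that a constant multiple of $w_n^{-k}$ plus $\tilde\theta_{h_1+h_2,\beta'}(\alpha_n)$ is an asymptotic expansion of zero. Since $k\notin\Z$, it follows that $\tilde\theta_{h_1+h_2,\beta'}=0$. By Lemma \ref{formal}, $h_1+h_2=0$, that is, $f=\mu(\beta)f|\gamma$. Lemma \ref{weil} now gives $\gamma\in G_f$ and $\mu(\beta)=\overline{\chi_f(\gamma)}$. This holds for every $\beta\in I\cap\Q$, and $\mu$ is continuous.
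\end{proof}

\begin{proof}[Proof of Theorem \ref{converse}]
If the stated conditions hold, then $\sigma(A)=-\kappa/2$. Lemma \ref{RS} gives $\sigma_I(r)\ge\min\{\sigma(B),1-\kappa/2\}>\sigma(A)$.

Conversely, assume (H), and put $L=Mc$ with $\gamma$ as in Lemma \ref{mobius}. Apply Lemma \ref{periodic} to the given data and to their inversion, which has the same $k$. We obtain non-zero functions $g$ and $g^*$ of period $|L|$. Both
\[
f(n):=g(n)e(-an^2/2L)\qquad\text{and}\qquad f^*(n):=g^*(n)e(dn^2/2L)
\]
differ from $n^{1/2-k}A(n)$ by a sequence of mean square zero. Hence $\langle f\overline{f^*}\rangle\ne0$, and Weyl's equidistribution theorem shows that $a+d\in\Q$.

Translating $z$ by $t$ replaces $a$ by $a-ct$, so we may assume that $a\in\Q$. This is automatic if $\varphi(I\cap\Q)\subset\Q$, since then $\gamma\in\mathcal G$, while $c\in\Q^\times$. Now $\gamma\in SL_2(\Q)$, so $f$ and $f^*$ are periodic, and therefore equal.

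Put $r_B:=F_B-\lambda F_B|_k\gamma$. Then
\begin{equation}\label{split}
r=\theta_{f-\lambda f|\gamma,\,k}+\lambda R_{f,\gamma}+r_B.
\end{equation}
Each of $r$, $R_{f,\gamma}$ and $r_B$ has $\sigma_I>-\kappa/2$. By Lemma \ref{wiener}, the comb $f-\lambda f|\gamma$ must vanish. So $\gamma\in G_f$ and $\lambda=\overline{\chi_f(\gamma)}$, which proves the equivalence.

It remains to prove (\ref{exact}). We have $\sigma_I(r_B)=\sigma(B)$, since otherwise Lemma \ref{periodic} would give $\sigma(B)=-\kappa/2$. For $k\in\{\frac12,\frac32\}$, (\ref{exact}) now follows from (\ref{split}) and Lemma \ref{RS}. For other $k$, (\ref{second}) and Lemma \ref{wiener} give $\sigma_I(R_{f,\gamma})=1-\kappa/2$. This settles every case except $\sigma(B)=1-\kappa/2$, where we must exclude cancellation.

Suppose then that $\sigma_I(r)>\sigma(B)=1-\kappa/2$. As in Lemma \ref{periodic}, assume that $c>0$ and use the variable $cx+d$, now forming $U$ and $V$ from $B$. By (\ref{second}), there is a constant $C\ne0$ such that
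\[
u(x)-\lambda x^{-k}v(x)+\frac Cx\sum_{n\ge1}n^{k-\frac52}g^*(n)e(n^2x/2L)
\]
has $\sigma_I>1-\kappa/2$. Apply Lemma \ref{window} with $\sigma_1$ slightly larger than $1-\kappa/2$, using $\psi(x)/x$ in the last term, and multiply by $T^{1/2-k}$. For a compact interval $J\subset I$ and all $T$ outside a set of density zero, we get
\[
\sum_{m\in TJ}\Bigl|T^{\frac12-k}P_T(m)+\frac{p(m)}{Tm}-\lambda(L/i)^{\frac12}m^{\frac12-k}V(m)\Bigr|^2=o(T^{-3}),
\]
where $p(m):=C\sum_{n\bmod L}g^*(n)e(mn/L)$. Choose $m_0$ with $p(m_0)\ne0$. Compare $T$ with $T'\sim\tau T$, for a fixed $\tau>1$ close to $1$. The terms in $V$ cancel, leaving
\[
\sum_{\substack{m\in TJ\cap T'J\\m\equiv m_0\ (\mathrm{mod}\ L)}}\Bigl|C_{T,T'}+\Bigl(\frac1T-\frac1{T'}\Bigr)\frac{p(m_0)}m\Bigr|^2=o(T^{-3}),
\]
with $C_{T,T'}$ independent of $m$. The sum has $\asymp T$ terms, over which the variance of $1/m$ is $\asymp T^{-2}$. So the left side is $\gg T^{-3}$, a contradiction.
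\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Sufficiency follows from Lemma \ref{RS}. For necessity, we first claim that if $\sigma(B)=\infty$ and $F_B-\lambda F_B|_k\gamma$ is real-analytic on $I$, then $B(n)=O(e^{-\varepsilon n^2})$ for some $\varepsilon>0$.

After an inversion if necessary, $w=cx+d\ge\tau>1$ on a compact interval $J\subset I$. Discard the terms with $n<n_0$, and put $N_l:=\|F_B^{(l)}\|_{L^2[0,2M]}/l!$. We have
\[
\frac{(F_B|_k\gamma)^{(l)}(x)}{l!}=\sum_{m=0}^l\binom{-k-m}{l-m}c^{l-m}w^{-k-l-m}\frac{F_B^{(m)}(\gamma x)}{m!}.
\]
Fix an integer $K\ge|k|$. By (\ref{gap}) and Cauchy's estimates, there is a $C$ such that
\[
N_l\le C\tau^{-l}\sum_{m=0}^l\binom{K+l}{l-m}|c|^{l-m}N_m+C^{l+1}\qquad(l\ge0).
\]
Choose $D\ge C$ with $1+|c|/D<\tau$. For large $l$ we get $N_lD^{-l}\le\frac12\max_{m\le l}N_mD^{-m}+C$, and so $N_l\ll D^l$. Thus $|B(n)|(\pi n^2/M)^l\ll D^l\,l!$ for all $l$, which proves the claim.

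The claim and the hypothesis on $F_A$ show that $\sigma(A)<\infty$. Hence Theorem \ref{converse} applies, with $\sigma_I(r)=\infty$. By (\ref{exact}), $k\in\{\frac12,\frac32\}$ and $\sigma(B)=\infty$. By (\ref{split}) and Lemma \ref{RS}, the claim applies to $B$. Finally, $A$ determines $f$. If $\pm\gamma\in G_f$, then $-1\in G_f$, so $f(-n)$ is proportional to $f(n)$.
\end{proof}

\section{Examples}

Let $\epsilon_{j,N}$ be the function equal to $\pm1$ on $\pm j+N\Z$ and to $0$ elsewhere. Two of the examples rest on the following computation.

\begin{lemma}\label{group}
Let $N\ge4$ be even, and let $s$ and $s'$ be coprime to $N$. Define $\Xi$ on $\Z^2$ by
\[
\Xi(Nl,y)=2(-1)^{ly}\cos(\pi s'y/N),\qquad\Xi(\pm s+Nl,y)=-(-1)^{ly}
\]
for $l,y\in\Z$, and $\Xi=0$ elsewhere. The stabilizer of $\Xi$ in $SL_2(\Z)$ is given by $2\mid b$, $N\mid c$ and $a\equiv\pm1+c\pmod{2N}$.
\end{lemma}

\begin{proof}
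Let $\gamma$ fix $\Xi$. Then $\Xi(c,d)=\Xi(0,1)\notin\{0,\pm1\}$, so $N\mid c$. Also $\Xi(as,bs)=-1$, so $a\equiv\pm1\pmod N$. Since $\Xi$ is even, it remains to consider $a=1+Na'$, $c=Nc'$, $d=1+Nd'$.

Invariance on the lines $x=\pm s+Nl$ means that $(l+a'+c'y)(b+y)\equiv ly\pmod2$ for all $l$ and $y$. This holds exactly when $b$ and $a'+c'$ are even. The determinant then gives $d'\equiv a'\pmod2$. On the lines $x=Nl$, the matrix $\gamma$ multiplies $\Xi$ by $(-1)^{(c'+d')y}=1$.
\end{proof}

\subsection{The torus knots $T(3,2^t)$}
Let $t\ge2$, $P=2^t$ and $M=6P$. Let $f$ be $1$ on $\pm(2P-3)$, $-1$ on $\pm(2P+3)$, and $0$ elsewhere modulo $M$. Let $\mathscr F_t$ be the Kontsevich--Zagier series of $T(3,2^t)$ from \cite[Section 4.1]{GO}, and put
\[
\phi_t(\alpha):=e\Bigl(\frac{(2P-3)^2\alpha}{12P}\Bigr)\mathscr F_t(e(\alpha)).
\]
By the strange identity of \cite{Be}, $\phi_t(\alpha)$ is the radial limit of $-\frac12\theta_{f,3/2}$ at every $\alpha\in\Q$. In particular $Q_f=\Q$.

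\begin{corollary}
The function $\phi_t$ is a strong quantum modular form of weight $3/2$ on $\Q$ with respect to
\[
\{\gamma\in\Gamma_0(2^{t+1}):a\equiv\pm1+c/2\ (\mathrm{mod}\ 2^{t+1})\},
\]
and with respect to no larger subgroup of $\mathcal G$.
\end{corollary}

\begin{proof}
We have $f=\pm\epsilon_{1,3}\epsilon_{3,2P}$. Write $\frac1{12P}=\frac u3+\frac v{4P}$ with $u,v\in\Z$. By the Chinese remainder theorem, $M\Omega_f(x,y)$ is the product of a sum modulo $3$ and a sum modulo $2P$. The first equals $2$ if $x\equiv y\equiv0\pmod3$, and $-1$ otherwise. The second vanishes for odd $x$. For even $x$ it equals $\Xi(x/2,y)$ with $(N,s,s')=(P,3,1)$. So $\Lambda_f=2\Z\times\Z$, and $\gamma\in G_f$ exactly when $\mat a{2b}{c/2}d$ is integral and fixes $\Xi$. Now apply Lemma \ref{group} and Theorem \ref{main}.
\end{proof}

This group has index $3\cdot2^{2t-1}$ in $SL_2(\Z)$. It contains the group $\Gamma_1(3\cdot2^{t+2})$ of \cite{GO} with index $64$.

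\subsection{Odd-balanced unimodal sequences}
In \cite[Section 4.2]{GO}, $M=2$ and $f$ is the indicator function of the odd integers. Here $\Omega_f$ is supported on $2\Z\times\Z$, with $\Omega_f(2x,y)=\frac12(-1)^{(x+1)y}$. Hence
\[
G_f=\{\gamma\in SL_2(\Q):a,d\in\Z,\ b\in\tfrac12\Z,\ c\in4\Z\}.
\]
This group has the two cusps $i\infty$ and $0$, and $\langle f\rangle\ne0$. By (\ref{polar}), $Q_f=A_2$ is the set of fractions with denominator divisible by $4$. The radial limit is infinite at all other rationals. Nevertheless, Theorem \ref{main} shows that
\[
\Phi_f(\alpha)=L(-1,f_\alpha)+\frac i\pi\langle f_\alpha\rangle E(2\alpha)
\]
extends the form of \cite{GO} to a quantum modular form on all of $\Q$.

\subsection{The torus knots $T(2,2m+1)$}
Let $0\le\ell<m$, $N=2m+1$ and $M=4N$. By \cite{Hik}, Hikami's series $X_m^{(\ell)}$, normalized as in \cite[Section 4.3]{GO}, is the radial limit of $-\frac12\theta_{f,3/2}$ at every rational. Here $f=\pm\epsilon_{1,4}\epsilon_{2\ell+2,N}$. Put $g=\gcd(\ell+1,N)$ and $N'=N/g$.

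Factoring as above shows that $\Lambda_f=2g\Z\times2\Z$ and
\[
M\Omega_f(2gx,2y)=2(-1)^{x+y+xy}\cdot\begin{cases}
2\cos(2\pi s'y/N')&\text{if }x\equiv0\pmod{N'},\\
-1&\text{if }x\equiv\pm s\pmod{N'},\\
0&\text{otherwise},
\end{cases}
\]
for certain units $s$ and $s'$ modulo $N'$. The sign is invariant under $SL_2(\Z)$, and so is the last factor if $N'=3$. If $N'\ge5$, evaluation at $(0,1)$ and $(s,0)$ shows that its stabilizer is $\pm\Gamma_1(N')$. Thus $\gamma\in G_f$ exactly when $\mat a{gb}{c/g}d$ lies in $SL_2(\Z)$ or $\pm\Gamma_1(N')$, respectively.

In particular, for $m\ge2$ and $g=1$ the largest group is $\pm\Gamma_1(2m+1)$. It contains the group $\Gamma_1(16m+8)$ of \cite{GO} with index $96$. For $m=1$ we recover Zagier's group $SL_2(\Z)$.

\subsection{False theta functions of Rogers}
Let $M\ge8$ be divisible by $4$, let $j$ be coprime to $M$, and let $f=\epsilon_{j,M}$. Then $\Lambda_f=2\Z\times\Z$ and $M\Omega_f(2x,y)=\Xi(x,y)$ with $(N,s,s')=(M/2,j,j)$. By Lemma \ref{group} and Theorem \ref{main}, the largest group for which $\sum_{n\equiv j\ (\mathrm{mod}\ M)}\sgn(n)q^{n^2/2M}$ is quantum modular is
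\[
\{\gamma\in\Gamma_0(M):a\equiv\pm1+c/2\ (\mathrm{mod}\ M)\}.
\]

\end{document}
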